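\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem \ref{thm:class}}
\newtheorem*{theoremB}{Theorem \ref{thm:gap}}
\newtheorem*{theoremC}{Theorem \ref{thm:spheres}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[The classification of pmc surfaces]
{The classification of surfaces with parallel mean curvature in $\mathbb{S}^n\times\R$ and $\mathbb{H}^n\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a non-minimal surface with parallel mean curvature vector (pmc surface) in $M^n(c)\times\R$, $c\neq0$, lies in a slice, lies in $M^2(c)\times\R$, or is a rotational surface given by an explicit system of ordinary differential equations. We deduce an optimal gap theorem in $\mathbb{S}^n\times\R$. We also construct pmc spheres in $\mathbb{S}^3\times\R$ and $\mathbb{H}^3\times\R$ that lie neither in a slice nor in $M^2(c)\times\R$.
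\end{abstract}

\maketitle

\section{Introduction}

In the early 1970s, B.-Y. Chen \cite{C} and S.-T. Yau \cite{Y} classified the surfaces with non-zero parallel mean curvature vector (pmc surfaces) in a space form $M^n(c)$. Each of them is minimal in a totally umbilical hypersurface, or has constant mean curvature (is a cmc surface) in a totally umbilical $3$-dimensional submanifold. Their theorem is local and needs no further hypothesis.

The theory in $M^n(c)\times\R$ grew out of the holomorphic differential of U. Abresch and H. Rosenberg \cite{AR}. H. Alencar, M. do Carmo and R. Tribuzy \cite{AdCT} proved that a non-minimal pmc surface lies in a slice $M^n(c)\times\{h_0\}$ or in $M^4(c)\times\R$; this was recently extended to warped products in \cite{MRV}. Let $T$ be the tangent part of the unit vector field $\xi$ along the factor $\R$. B. Mendon\c{c}a and R. Tojeiro \cite{MT} showed that the surface is rotational if $T$ is assumed to be a principal direction. The general classification, even for $n=3$, is listed as open in the survey \cite{MTV}.

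Other results assume a bound on the traceless part $\phi$ of the second fundamental form. D. Fetcu and H. Rosenberg \cite[Theorem 5.3]{FR} proved that a complete non-minimal pmc surface in $M^3(c)\times\R$, $c>0$, with mean curvature vector $H$, is a round sphere or a torus in a slice, provided that
\begin{equation}\label{eq:FR}
|\phi|^2\leq 2|H|^2+2c-\tfrac{5c}{2}|T|^2
\end{equation}
and that either $T=0$, or $|T|^2>\frac23$ and $(3|T|^2-2)|H|^2\geq c|T|^2(1-|T|^2)$. In \cite{FR2} they showed that a complete non-minimal pmc surface with Gaussian curvature $K\geq0$ is flat, lies in a slice, or is rotational in $M^4(c)\times\R$. This leaves the flat and the rotational surfaces undetermined. The flat ones were classified by Z. H. Hou and W. H. Qiu \cite{HQ} when $|T|$ is constant (see also \cite{F}).

In this paper we prove the analogue of the Chen--Yau theorem in $M^n(c)\times\R$, with no additional hypothesis, and apply it to these questions. Our main results are the following.

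\begin{theoremA}
Let $\Sigma$ be a non-minimal pmc surface in $M^n(c)\times\R$, $c\neq0$. Then one of the following holds:
\begin{enumerate}
\item $\Sigma$ lies in a slice;
\item $\Sigma$ is a cmc surface in a totally geodesic $M^2(c)\times\R$;
\item $\Sigma$ is a rotational surface in a totally geodesic $M^m(c)\times\R$, $m\leq4$, determined by a solution of \eqref{eq:P}--\eqref{eq:C}.
\end{enumerate}
Conversely, every solution of \eqref{eq:P}--\eqref{eq:C} with $r>0$ defines a pmc surface.
\end{theoremA}

\begin{theoremB}
Let $\Sigma$ be a complete non-minimal pmc surface in $M^n(c)\times\R$, $c>0$, such that
$$|\phi|^2\leq 2|H|^2+2c-2c|T|^2.$$
Then, up to congruences and coverings, $\Sigma$ is
\begin{enumerate}
\item a minimal surface in a small hypersphere of a slice, or a round sphere or a product of two circles in a slice; or
\item a rotational cmc sphere in $M^2(c)\times\R$ with $4|H|^2\geq c$; or
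\item one of the flat cylinders $\mathcal C_v$, $0\leq v<1$, given by \eqref{eq:Cv}.
\end{enumerate}
For every $n\geq3$ and every value of $|H|$, the conclusion fails if a positive constant is added to the bound.
\end{theoremB}

\begin{theoremC}
Let $c\neq0$ and $n\geq3$, and call a pmc surface \emph{exotic} if it is non-minimal and lies neither in a slice nor in a totally geodesic $M^2(c)\times\R$.
\begin{enumerate}
\item Every exotic sphere in $M^n(c)\times\R$ lies in a totally geodesic $M^3(c)\times\R$.
\item If $c>0$, then $M^3(c)\times\R$ contains an immersed exotic sphere for every value of $|H|>0$.
\item If $c<0$, then for every integer $k\geq2$ there is a one-parameter family of embedded exotic spheres with $K>0$ in $M^3(c)\times\R$, converging to the round sphere with $|H|^2=-c\,\frac{k(k+1)}{(k-1)(k+2)}$ in a slice.
\end{enumerate}
\end{theoremC}

The bound in Theorem \ref{thm:gap} is equivalent to $K\geq0$. It is weaker than \eqref{eq:FR}, and no restriction on $|T|$, $|H|$ or $n$ is needed. Along the way we find all flat non-minimal pmc surfaces outside the slices, complete or not (Proposition \ref{p:flat}).

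Theorem \ref{thm:spheres} conflicts with a statement in the literature. The survey \cite{MTV}, crediting \cite{LV}, states that every pmc sphere in $M^3(c)\times\R$ lies in a slice or in $M^2(c)\times\R$, and expects the same in $M^4(c)\times\R$. Parts (2) and (3) are counterexamples to both assertions as formulated in \cite{MTV}, which is our only source for the statement of \cite{LV}. The rotational symmetry of spheres does hold. We do not enumerate all the exotic spheres.

\section{Preliminaries}

Let $c\neq0$. We view the simply connected space form $M^n(c)$ inside the quadric $\la X,X\ra=1/c$ of a Euclidean or Lorentzian space $\mathbb E^{n+1}$. Surfaces are connected and immersed, and we write the immersion as $f=(X,h):\Sigma\to M^n(c)\times\R$. The flat connection $D$ of $\mathbb E^{n+1}\times\R$ and the connection $\bar\nabla$ of $M^n(c)\times\R$ are related by
\begin{equation}\label{eq:D}
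D_YW=\bar\nabla_YW-c\big(\la Y,W\ra-\la Y,\xi\ra\la W,\xi\ra\big)X.
\end{equation}

Let $\sigma$ be the second fundamental form, $A$ the shape operator and $\phi=\sigma-\la\,,\ra H$. Write $\xi=T+N$, with $T=\nabla h$ tangent and $N$ normal. Since $\xi$ is parallel,
\begin{equation}\label{eq:TN}
\nabla_YT=A_NY,\qquad \nabla^\perp_YN=-\sigma(Y,T).
\end{equation}
The Gauss equation, and the Codazzi equation for a parallel normal field $V$, are
\begin{gather}
2K=2c(1-|T|^2)+2|H|^2-|\phi|^2,\label{eq:Gauss}\\
(\nabla_YA_V)W-(\nabla_WA_V)Y=c\la V,N\ra\big(\la W,T\ra Y-\la Y,T\ra W\big).\label{eq:Codazzi}
\end{gather}
The Ricci equation is $\la R^\perp(Y,W)V,V'\ra=\la[A_V,A_{V'}]Y,W\ra$ (see \cite{FR}).

We will use the Bonnet theorem of \cite{LTV}. On a simply connected Riemannian surface, consider a Riemannian vector bundle of rank $n-1$ with a metric connection, and data $\sigma,T,N$ with $|T|^2+|N|^2=1$. If \eqref{eq:TN} and the Gauss, Codazzi and Ricci equations hold, then these data come from an isometric immersion into $M^n(c)\times\R$, unique up to congruence.

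\begin{definition}
$\Sigma$ is a \emph{pmc surface} if $\nabla^\perp H=0$. It is \emph{rotational} if it is everywhere tangent to a non-zero Killing field of $M^n(c)$ of the form $Z(X)=\la X,v_1\ra v_2-\la X,v_2\ra v_1$, with $v_1,v_2\in\mathbb E^{n+1}$. For $c<0$ this includes parabolic and hyperbolic rotations.
\end{definition}

For a non-minimal pmc surface we set $\mu=|H|$, a positive constant, and $E_3=H/\mu$. A pmc surface is real analytic in isothermal coordinates (see \cite{AdCT,MRV}). Together with \eqref{eq:D}, this gives the following.

\begin{lemma}\label{l:red}
If an open subset of a pmc surface $\Sigma$ carries $j$ orthonormal parallel normal fields $V$ with $A_V=0$ and $\la V,N\ra=0$, then $\Sigma$ lies in a totally geodesic $M^{n-j}(c)\times\R$.
\end{lemma}

\begin{proof}
Each $V$ is a constant vector of $\mathbb E^{n+1}$, and $\la X,V\ra=0$ on the open set, hence on $\Sigma$.
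\end{proof}

We end this section with the known results that cover slices and $M^2(c)\times\R$.

\begin{theorem}\label{t:known}
\begin{enumerate}
\item[(a)] \cite[Theorem 4]{Y} A non-minimal pmc surface in $M^n(c)$ is minimal in a totally umbilical hypersurface, or is a cmc surface in a totally umbilical $3$-dimensional submanifold.
\item[(b)] \cite{Ho} A complete cmc surface with $K\geq0$ in a round $3$-sphere covers a round sphere or a product of two circles.
\item[(c)] \cite[Theorem 3.1]{ER} A complete non-minimal cmc surface with $K\geq0$ in $M^2(c)\times\R$ is a rotational sphere or a vertical cylinder over a curve of curvature $2\mu$.
\item[(d)] \cite{DDV} A flat non-minimal cmc surface in $M^2(c)\times\R$ is part of such a cylinder.
\end{enumerate}
\end{theorem}

\section{The classification of pmc surfaces in $M^n(c)\times\R$}

Let $\Sigma$ be a non-minimal pmc surface that does not lie in a slice. We begin as in \cite{AdCT}. If $A_H=\mu^2\,\mathrm I$ on an open set where $T\neq0$, then \eqref{eq:Codazzi} gives $\la H,N\ra=0$ there, and $0=T\la H,N\ra=-\mu^2|T|^2$, which is absurd. So there is a small disc $U$ on which $T\neq0$ and $A_H$ has distinct eigenvalues.

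By the Ricci equation, all shape operators commute with $A_H$. Hence they are diagonal in an orthonormal frame $\{e_1,e_2\}$ on $U$, and the normal bundle is flat on $U$. Using a parallel frame, we regard normal fields as functions with values in $\R^{n-1}$; then $H$ is constant. Write
\begin{gather*}
\sigma(e_1,e_1)=H+B,\qquad\sigma(e_2,e_2)=H-B,\\
T=t_1e_1+t_2e_2,\qquad\nabla_{e_i}e_1=\omega_ie_2,
\end{gather*}
and set $x=\la N,E_3\ra$ and $a=\la B,E_3\ra$, so that $a\neq0$ on $U$. Equations \eqref{eq:Codazzi} and \eqref{eq:TN} become
\begin{align}
e_1B&=-2\omega_2B+ct_1N,& e_2B&=2\omega_1B-ct_2N,\label{eq:B}\\
e_1N&=-t_1(H+B),& e_2N&=-t_2(H-B),\label{eq:N}\\
e_1t_1&=\omega_1t_2+\la H+B,N\ra,& e_2t_1&=\omega_2t_2,\label{eq:t1}\\
e_1t_2&=-\omega_1t_1,& e_2t_2&=-\omega_2t_1+\la H-B,N\ra.\label{eq:t2}
\end{align}

The next proposition is the main step. It shows that, outside $M^2(c)\times\R$, the hypothesis of \cite{MT} holds automatically.

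\begin{proposition}\label{p:key}
If $t_1t_2\neq0$ at some point of $U$, then $\Sigma$ lies in a totally geodesic $M^2(c)\times\R$.
\end{proposition}

\begin{proof}
\emph{Step 1: coordinates.} Let $w=x+\mu h$. By \eqref{eq:N}, $e_1w=-at_1$ and $e_2w=at_2$, while $e_ih=t_i$. Thus $(h,w)$ are coordinates on a small open set where $t_1t_2\neq0$, and
$$D_1:=e_1/t_1=\partial_h-a\partial_w,\qquad D_2:=e_2/t_2=\partial_h+a\partial_w.$$
Subscripts $h$ and $w$ will denote partial derivatives in these coordinates.

Let $V\perp H$ be a parallel unit normal field, $y=\la N,V\ra$ and $b=\la B,V\ra$. By \eqref{eq:N}, $dy=(b/a)\,dw$, so $y=F(w)$ and $b=aF'(w)$ for some function $F$. As this holds for every $V$,
$$P:=|T|^2=m(w)-x^2$$
for some function $m$. Substituting $b=aF'$ in the first equation of \eqref{eq:B}, and using the same equation for $a$, we get
\begin{equation}\label{eq:F}
a^2F''=c(xF'-F).
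\end{equation}
If $F''\equiv0$, then $F\equiv0$, because $x$ and $w$ are independent. Then $y=b=0$. If this happens for every $V$, Lemma \ref{l:red} completes the proof.

So assume that $F''\not\equiv0$ for some $V$, and shrink the domain so that $F'F''\neq0$. Define functions of $w$ by
$$\alpha=cF'/F''\neq0,\qquad\psi=F/F',\qquad p=\alpha',$$
and let $z=x-\psi$ and $S=a^2$. Then $\psi'=1-c\psi/\alpha$, and \eqref{eq:F} says $S=\alpha z$. Since $x=w-\mu h$, we have
\begin{equation}\label{eq:z}
z_h=-\mu,\qquad z_w=c\psi/\alpha,\qquad S_w=pz+c\psi.
\end{equation}

\emph{Step 2: two equations for $G=a(t_1^2-t_2^2)$.} By \eqref{eq:B},
$$2a\omega_2/t_1=cx-D_1a,\qquad 2a\omega_1/t_2=cx+D_2a.$$
By \eqref{eq:t1} and \eqref{eq:t2}, $D_2(t_1^2)=2\omega_2t_1$ and $D_1(t_2^2)=-2\omega_1t_2$. Since $D_2a-D_1a=S_w$, it follows that
$$D_2(at_1^2)=\Theta t_1^2,\qquad D_1(at_2^2)=-\Theta t_2^2,$$
where $\Theta=cx+S_w=(p+c)z+2c\psi$. Now $2at_1^2=aP+G$ and $2at_2^2=aP-G$. Subtracting and adding the two equations, we obtain
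\begin{align}
G_h&=(cx+\tfrac12S_w)P-SP_w,\label{eq:G1}\\
SG_w-\Theta G&=-SP_h-\tfrac12S_hP.\label{eq:G2}
\end{align}

\emph{Step 3: leading coefficients.} Let $O_j$ stand for any polynomial in $z$ of degree at most $j$ whose coefficients are functions of $w$. We have $P=-z^2-2\psi z+O_0$ and $P_w=-2z+O_0$. So \eqref{eq:G1} reads
$$G_h=-\tfrac12(p+2c)z^3-\tfrac12\big((2p+7c)\psi-4\alpha\big)z^2+O_1.$$
Integrating in $h$ gives $\mu G=g_4z^4+g_3z^3+O_2$, with
$$g_4=\tfrac18(p+2c),\qquad g_3=\tfrac16\big((2p+7c)\psi-4\alpha\big).$$
The right-hand side of \eqref{eq:G2} is $O_2$. Therefore the coefficients of $z^5$ and $z^4$ on its left-hand side vanish. By \eqref{eq:z}, this means
$$\alpha g_4'-(p+c)g_4=0,\qquad \alpha g_3'-(p+c)g_3+2c\psi g_4=0.$$
The first equation is
\begin{equation}\label{eq:p}
\alpha p'=(p+c)(p+2c).
\end{equation}
Using \eqref{eq:p} and $\alpha\psi'=\alpha-c\psi$, we find
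$$6\alpha g_3'=\big(2(p+c)(p+2c)-c(2p+7c)\big)\psi+(7c-2p)\alpha.$$
So the second equation, multiplied by $12$, is
$$\Phi:=(4p+22c)\alpha-7c(p+2c)\psi=0.$$
Differentiating once more, with the same two relations, we get
$$0=\alpha\Phi'-p\Phi=\alpha(p+2c)(4p-3c).$$
Hence $p$ is a constant, equal to $-2c$ or $3c/4$, and \eqref{eq:p} forces $p=-2c$. But then $\Phi=14c\alpha\neq0$, a contradiction.
\end{proof}

The remaining surfaces are described by functions $r,t$ and $\R^{n-1}$-valued functions $N,B$ of one variable $s$. For a fixed vector $H\neq0$ and $K:=c|N|^2+\mu^2-|B|^2$, consider the \emph{profile equations}
\begin{equation}\label{eq:P}
r''=-Kr,\quad t'=\la H+B,N\ra,\quad N'=-t(H+B),\quad(r^2B)'=cr^2tN,
\end{equation}
with the constraints
\begin{equation}\label{eq:C}
t^2+|N|^2=1,\qquad r't=r\la H-B,N\ra.
\end{equation}
Both $t^2+|N|^2$ and $r't-r\la H-B,N\ra$ are constant along solutions of \eqref{eq:P}, so \eqref{eq:C} only restricts the initial values. A solution with $r>0$ defines the data
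\begin{equation}\label{eq:data}
\la\,,\ra=ds^2+r^2d\theta^2,\qquad \sigma=\la\,,\ra H+(ds^2-r^2d\theta^2)B,\qquad T=t\,\partial_s,
\end{equation}
together with the section $N$ of the trivial flat bundle $\R^{n-1}$.

\begin{theorem}\label{thm:class}
Let $\Sigma$ be a non-minimal pmc surface in $M^n(c)\times\R$, $c\neq0$. Then one of the following holds:
\begin{enumerate}
\item $\Sigma$ lies in a slice;
\item $\Sigma$ is a cmc surface in a totally geodesic $M^2(c)\times\R$;
\item $\Sigma$ is a rotational surface in a totally geodesic $M^m(c)\times\R$, $m\leq4$, determined by a solution of \eqref{eq:P}--\eqref{eq:C}.
\end{enumerate}
Conversely, every solution of \eqref{eq:P}--\eqref{eq:C} with $r>0$ defines a pmc surface.
\end{theorem}

\begin{proof}
Suppose that (1) and (2) fail. By Proposition \ref{p:key} we may assume that $t_2=0$ and $t:=t_1\neq0$ on $U$. Then \eqref{eq:B}--\eqref{eq:t2} give $\omega_1=0$ and $\omega_2t=\la H-B,N\ra$, and show that $e_2$ annihilates $t$, $N$, $B$, and hence $\omega_2$. So there are coordinates $(s,\theta)$ with $e_1=\partial_s$, $e_2=\partial_\theta/r(s)$ and $\omega_2=r'/r$. In these coordinates, \eqref{eq:Gauss} and \eqref{eq:B}--\eqref{eq:t2} are exactly \eqref{eq:P}--\eqref{eq:C}, and $\Sigma$ has the data \eqref{eq:data} on $U$. By analyticity, these determine $\Sigma$.

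The rest of (3) is due to \cite{MT}; we include a short proof. The components of $N$ and $B$ orthogonal to $H$ solve a linear system with scalar coefficients, so they stay in the span of their initial values. If this span has dimension $j\leq2$, then $\Sigma$ lies in $M^{2+j}(c)\times\R$ by Lemma \ref{l:red}.

Next, \eqref{eq:D} gives $\partial_se_2=0$, so $e_2=v(\theta)\in\mathbb E^{n+1}$. It also gives
$$\dot v=-r'e_1+r(H-B)-crX,\qquad\ddot v=-\big(r'^2+r^2(|H-B|^2+c)\big)v.$$
Hence the Killing field $Z(Y)=\la Y,v\ra\dot v-\la Y,\dot v\ra v$ does not depend on $\theta$. As $\la X,v\ra=0$ and $\la X,\dot v\ra=-r$, we have $Z(X)=\partial_\theta f$. Thus $Z$ is tangent to $U$, and therefore to $\Sigma$.

Conversely, the data \eqref{eq:data} satisfy \eqref{eq:Gauss}, \eqref{eq:B}--\eqref{eq:t2} and, trivially, the Ricci equation. The Bonnet theorem gives an immersion, and its mean curvature vector $H$ is parallel.
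\end{proof}

The zeros of a non-trivial Killing field on a surface have index $1$. Hence we can state

\begin{corollary}
A closed non-minimal pmc surface with negative Euler characteristic in $M^n(c)\times\R$, $c\neq0$, lies in a slice or in a totally geodesic $M^2(c)\times\R$.
\end{corollary}

\section{The profile equations and applications}

Keep the notation $x=\la N,E_3\ra$, $a=\la B,E_3\ra$. Equations \eqref{eq:P}--\eqref{eq:C} give
\begin{equation}\label{eq:x}
(rt)'=2\mu rx,\qquad x'=-t(\mu+a).
\end{equation}
Differentiation shows that
\begin{equation}\label{eq:int}
\delta=r'^2+r^2(|H-B|^2+c)\qquad\text{and}\qquad q=r^2(ct^2-4\mu a)
\end{equation}
are constant; $q$ corresponds to the holomorphic differential of \cite{AR,AdCT}. Combining them with $r''=-Kr$, we get
\begin{equation}\label{eq:u}
(r^2)''=2\delta-q-r^2(4\mu^2+4c-3ct^2).
\end{equation}

Our first application concerns flat surfaces. For $c>0$ and $0\leq v<1$, let $\lambda^2=c(1+v^2)$ and $r_0^{-2}=4\mu^2+\lambda^2$. Define $\mathcal C_v\subset M^4(c)\times\R\subset\mathbb C^2\times\R\times\R$ by
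\begin{equation}\label{eq:Cv}
f(s,\theta)=\Big(r_0e^{i\theta/r_0},\ \frac v\lambda e^{i\lambda s},\ \frac{2\mu r_0}{\lambda},\ s\sqrt{1-v^2}\Big).
\end{equation}
Its metric is $ds^2+d\theta^2$, and $H=(-2\mu^2r_0e^{i\theta/r_0},0,\lambda\mu r_0,0)$ is parallel, of length $\mu$. Also $|N|=v$. The surface $\mathcal C_0$ is the vertical cylinder over a circle. For $v>0$, $\mathcal C_v$ lies in no $M^3(c)\times\R$. These surfaces have constant $|T|$, so they belong to the class studied in \cite{F,HQ}.

\begin{proposition}\label{p:flat}
Let $\Sigma$ be a flat non-minimal pmc surface in $M^n(c)\times\R$, $c\neq0$, that does not lie in a slice. Then $\Sigma$ is part of a vertical cylinder over a curve of curvature $2\mu$ in $M^2(c)$, or $c>0$ and $\Sigma$ is congruent to part of some $\mathcal C_v$, $0<v<1$.
\end{proposition}

\begin{proof}
By Theorems \ref{t:known}(d) and \ref{thm:class}, we need only consider profiles with $r''=0$ and $t\neq0$.

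If $r$ is not constant, we may normalize it so that $r=s$. Then \eqref{eq:u} gives $(rt)^2=\tau s^2+C$, where $\tau=4(\mu^2+c)/(3c)$ and $C$ is a constant. The first equation in \eqref{eq:x} gives $x=\tau/(2\mu rt)$. After eliminating $a$ by \eqref{eq:int}, the second becomes
$$2\tau^2s^4=(\tau s^2+C)^2\big((4\mu^2+c\tau)s^2+cC-q\big).$$
If $\tau=0$, this forces $C=0$, so $t=0$, which is excluded. If $\tau\neq0$, it forces $4\mu^2+c\tau=0$ and $C=0$. Then $c=-4\mu^2$ and $t^2=\tau=1$, so $N=0$, although $x\neq0$.

Thus $r$ is constant. Then $t$ is constant by \eqref{eq:u}, and $x=0$, $a=-\mu$ by \eqref{eq:x}. Now \eqref{eq:C} gives $\la B,N\ra=0$, and $K=0$ gives $|H+B|^2=c|N|^2$. If $N=0$, we have a vertical cylinder. Otherwise $c>0$, and $v=|N|$ determines the initial data up to an isometry of $H^\perp$ and the sign of $\xi$. As the same argument applies to $\mathcal C_v$, the two surfaces are locally congruent.
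\end{proof}

We turn to profiles that meet the axis of rotation.

\begin{lemma}\label{l:pole}
For each unit vector $N_0$, the system \eqref{eq:P}--\eqref{eq:C} has a unique analytic solution near $s=0$ with $r(0)=0$, $r'(0)=1$, $t(0)=0$, $N(0)=N_0$ and $B(0)=0$. It depends analytically on $(\mu,N_0)$. For $\theta\in\R/2\pi\mathbb Z$, the data \eqref{eq:data} extend smoothly to the origin $s=0$.
\end{lemma}

\begin{proof}
With $r=sR$, the problem is equivalent to
\begin{gather*}
R=1-s^2\!\int_0^1u(1-u)(KR)(us)\,du,\qquad t=s\!\int_0^1\la H+B,N\ra(us)\,du,\\
N=N_0-s\!\int_0^1\big(t(H+B)\big)(us)\,du,\qquad B=\frac{cs}{R^2}\int_0^1u^2(R^2tN)(us)\,du.
\end{gather*}
Every integral carries a factor $s$. So the right-hand sides define a contraction of a ball about $(1,0,N_0,0)$ in the space of bounded holomorphic functions on a small disc, locally uniformly in the parameters. This gives existence, uniqueness and analytic dependence. The constraints \eqref{eq:C} hold because they hold at $s=0$.

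By uniqueness, $r,t$ are odd and $N,B$ are even, so $B=O(s^2)$. The last claim follows, since $s\,ds$ and $s^2d\theta$ are smooth on the disc.
\end{proof}

We call these \emph{pole solutions}. Up to the sign of $\xi$, we can write $N_0=\cos\gamma\,E_3+\sin\gamma\,E_4$, with $E_4\perp E_3$ a unit vector and $0\leq\gamma\leq\pi/2$. By uniqueness, $N=xE_3+yE_4$ and $B=aE_3+bE_4$. Here $\delta=1$ and $q=0$. Setting $\beta=r^2b$, we have, besides \eqref{eq:x},
\begin{gather}
a=\frac{ct^2}{4\mu},\qquad y'=-tb,\qquad\beta'=cr^2ty,\qquad r't=r\big((\mu-a)x-by\big),\label{eq:pole1}\\
r'^2+r^2\big((\mu-a)^2+b^2+c\big)=1.\label{eq:pole2}
\end{gather}

Two pole solutions are explicit. If $\gamma=\pi/2$ and $\kappa^2:=\mu^2+c>0$, we get the round sphere in a slice:
\begin{equation}\label{eq:round}
t=x=a=b=0,\qquad y=1,\qquad r=\kappa^{-1}\sin\kappa s.
\end{equation}
If $\gamma=0$ and $c>0$, we get the rotational cmc sphere in $M^2(c)\times\R$:
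\begin{equation}\label{eq:cmc}
y=b=0,\qquad (x,t)=(\cos\vartheta,\sin\vartheta),\qquad\vartheta'=\mu+a,\qquad r=\frac t{\mu+a},
\end{equation}
where $\vartheta$ runs from $0$ to $\pi$.

\begin{lemma}\label{l:complete}
If $\Sigma$ is complete and exotic, then its profile extends to an analytic solution on $\R$. If $r$ has a zero, then, starting from that zero in either direction and after rescaling $r$, the profile is a pole solution with $0<\gamma<\pi/2$, and $\Sigma$ lies in a totally geodesic $M^3(c)\times\R$. If $\Sigma$ is a sphere, then $r$ has a zero.
\end{lemma}

\begin{proof}
Extend an $s$-curve of $U$ to a complete geodesic, and extend $e_1,e_2$ and the normal frame along it by parallel transport. The functions $r=\la Z,e_2\ra$, $t=\la T,e_1\ra$, $N$ and $B=\sigma(e_1,e_1)-H$ are analytic. So \eqref{eq:P}--\eqref{eq:C} hold on $\R$, with $K$ the Gaussian curvature.

At a zero of $r$ we have $r'\neq0$, since $r''=-Kr$ and $r\not\equiv0$. There $t=0$ by \eqref{eq:C}, and $B=0$ because $2r'B+rB'=crtN$. So we have a pole solution. The value $\gamma=\pi/2$ would give $t\equiv0$, and $\gamma=0$ would put $\Sigma$ in $M^2(c)\times\R$. Lemma \ref{l:red} gives the reduction to $M^3(c)\times\R$.

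On a sphere, $Z$ has a zero. A geodesic from a point of $U$ to that zero is orthogonal to the Killing field $Z$, so it extends an $s$-curve.
\end{proof}

\begin{lemma}\label{l:arc}
Let $c>0$ and $0<\gamma<\pi/2$. Then $t$ has a first positive zero $s_1$, which is simple. We have $r>0$ and $\beta>0$ on $(0,s_1]$, and $y(s_1)<0$. Moreover, $r'(s_0)<0$ for some $s_0\in(0,s_1)$.
\end{lemma}

\begin{proof}
Since $t'(0)=\mu\cos\gamma>0$, there is a maximal interval $(0,s_1)$ on which the solution exists with $r,t>0$. There, by \eqref{eq:x} and \eqref{eq:pole1}, the functions $W=\beta x-r^2ay$ and $\rho=-x/(rt)$ satisfy
\begin{equation}\label{eq:W}
W'=-\mu t\beta,\qquad\rho'=\frac{\mu+a}r+2\mu r\rho^2.
\end{equation}
We have $W(0)=0$, and $\beta>0$ for small $s$. At a first zero of $\beta$ in $(0,s_1)$ we would have $-r^2ay=W<0$. This gives $y>0$ and $\beta'>0$, which is impossible. So $\beta>0$, and $W$ is negative and decreasing.

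By \eqref{eq:pole2}, $r$ is bounded and $|\beta|\leq r$, so $|W|$ is at most a constant times $r$. Thus $r$ stays away from $0$ as $s\to s_1$. The equation for $\rho$ then forces $s_1<\infty$. All the unknowns stay bounded, so the solution continues past $s_1$, and $t(s_1)=0$.

At $s_1$ we have $\beta x=W<0$, so $\beta>0$ and $x<0$. Then $t'(s_1)=2\mu x<0$ by \eqref{eq:x}. Also $by=\mu x$ by \eqref{eq:pole1}, so $y(s_1)<0$.

Finally, $x$ vanishes at some $s_0\in(0,s_1)$. There $W<0$ gives $y>0$, so $r't=-rby<0$.
\end{proof}

\section{A gap theorem for pmc surfaces with non-negative Gaussian curvature}

\begin{theorem}\label{thm:gap}
Let $\Sigma$ be a complete non-minimal pmc surface in $M^n(c)\times\R$, $c>0$, such that
$$|\phi|^2\leq 2|H|^2+2c-2c|T|^2.$$
Then, up to congruences and coverings, $\Sigma$ is
\begin{enumerate}
\item a minimal surface in a small hypersphere of a slice, or a round sphere or a product of two circles in a slice; or
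\item a rotational cmc sphere in $M^2(c)\times\R$ with $4|H|^2\geq c$; or
\item one of the flat cylinders $\mathcal C_v$, $0\leq v<1$, given by \eqref{eq:Cv}.
\end{enumerate}
For every $n\geq3$ and every value of $|H|$, the conclusion fails if a positive constant is added to the bound.
\end{theorem}

\begin{proof}
By \eqref{eq:Gauss}, the hypothesis means $K\geq0$. If $\Sigma$ lies in a slice, Theorem \ref{t:known}(a),(b) gives (1). If it lies in $M^2(c)\times\R$, then by Theorem \ref{t:known}(c) it is $\mathcal C_0$ or the sphere \eqref{eq:cmc}. On that sphere,
\begin{equation}\label{eq:K}
K=c(1-t^2)+\mu^2-\frac{c^2t^4}{16\mu^2}.
\end{equation}
The minimum is attained at $t=1$, and it is non-negative exactly when $4\mu^2\geq c$.

Now let $\Sigma$ be exotic, and consider the profile given by Lemma \ref{l:complete}. The function $r$ is concave wherever it is positive. If $r$ has no zero, it is constant. Then $\Sigma$ is flat, and Proposition \ref{p:flat} gives (3).

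Otherwise the profile is a pole solution with $0<\gamma<\pi/2$. Take $s_0<s_1$ from Lemma \ref{l:arc}. Since $r'(s_0)<0$, concavity gives a first positive zero $L$ of $r$, and $L>s_1$. Apply Lemma \ref{l:arc} to the profile read backwards from $L$. We get $\tilde s_0<L$ such that $r'(\tilde s_0)>0$ and $t\neq0$ on $[\tilde s_0,L)$. As $t(s_1)=0$, we have $\tilde s_0>s_1>s_0$. This contradicts concavity.

For the last assertion, solve \eqref{eq:P}--\eqref{eq:C} with $n=3$ and initial values
$$r=1,\quad r'=0,\quad t=1,\quad N=0,\quad B=-H+\varepsilon E_4.$$
The constants \eqref{eq:int} give
\begin{gather*}
\varepsilon^2=\delta-q=r'^2+r^2\big(|H+B|^2+c|N|^2\big),\\
c+4\mu^2=q=r^2\big(c+4\mu^2-c|N|^2-4\mu(\mu+a)\big).
\end{gather*}
Hence $(c+4\mu^2)|r^2-1|\leq\varepsilon^2+4\mu\varepsilon r$. For small $\varepsilon>0$ the solution therefore exists on $\R$, and $r-1$, $N$, $H+B$ are uniformly $O(\varepsilon)$. The resulting pmc surface is complete, and $K=c|N|^2+\la H+B,H-B\ra=O(\varepsilon)$ uniformly. It is not on the list, because $T\neq0$, $B$ is not parallel to $H$, and $K(0)=-\varepsilon^2$.
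\end{proof}

Condition \eqref{eq:FR} says that $K\geq\frac c4|T|^2$. With \eqref{eq:K}, this shows exactly what happens when the second hypothesis of \cite[Theorem 5.3]{FR} is dropped.

\begin{corollary}
The complete non-minimal pmc surfaces in $M^3(c)\times\R$, $c>0$, that satisfy \eqref{eq:FR} are, up to coverings, the non-minimal round spheres and products of circles in slices, and the rotational cmc spheres in $M^2(c)\times\R$ with $8|H|^2\geq(1+\sqrt5)c$.
\end{corollary}

\section{Exotic pmc spheres}

We close up a pole solution by reflection. This is a shooting argument in the tradition of \cite{Hs}, combined for $c<0$ with bifurcation from a simple eigenvalue, as in \cite{CR}. For any $s_*$, the system \eqref{eq:P}--\eqref{eq:C} with $n=3$ is invariant under $s\mapsto2s_*-s$, combined with either $t\mapsto-t$ or $(x,b)\mapsto(-x,-b)$. Suppose that a pole solution has $r>0$ on $(0,s_*]$ and satisfies
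\begin{equation}\label{eq:close}
r'=t=0\qquad\text{or}\qquad r'=x=b=0\qquad\text{at }s_*.
\end{equation}
By uniqueness it is then symmetric about $s_*$, and it has a second pole at $2s_*$. By Lemma \ref{l:pole}, the data \eqref{eq:data} are smooth on a $2$-sphere, and the Bonnet theorem gives a pmc sphere in $M^3(c)\times\R$. If $0<\gamma<\pi/2$, this sphere is exotic. Indeed, $t\not\equiv0$, and $N_0$ is not parallel to $H$, as it would be in $M^2(c)\times\R$.

\begin{theorem}\label{thm:spheres}
Let $c\neq0$ and $n\geq3$.
\begin{enumerate}
\item Every exotic sphere in $M^n(c)\times\R$ lies in a totally geodesic $M^3(c)\times\R$.
\item If $c>0$, then $M^3(c)\times\R$ contains an immersed exotic sphere for every value of $|H|>0$.
\item If $c<0$, then for every integer $k\geq2$ there is a one-parameter family of embedded exotic spheres with $K>0$ in $M^3(c)\times\R$, converging to the round sphere with $|H|^2=-c\,\frac{k(k+1)}{(k-1)(k+2)}$ in a slice.
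\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is contained in Lemma \ref{l:complete}.

\smallskip
\emph{Proof of} (2). Fix $\mu>0$. By Lemma \ref{l:arc}, $s_1$ and $r'(s_1)$ are continuous functions of $\gamma\in(0,\pi/2)$. By \eqref{eq:close}, it suffices to show that $r'(s_1)$ changes sign. Let $J=r'y-rbt$. Then \eqref{eq:P} gives
\begin{equation}\label{eq:J}
J'=-r(c+\mu^2-a^2)y-(\mu+a)rbx.
\end{equation}
By \eqref{eq:pole2}, $|J'|$ is bounded independently of $\gamma$. Since $J(s_1)=r'(s_1)y(s_1)$ and $y(s_1)<0$, it is enough to show that $J(s_1)$ changes sign.

\textbf{Case I: $\gamma\to\pi/2$.} Let $L=\pi/\kappa$. The solutions converge to \eqref{eq:round} on compact subsets of $[0,L)$. As $y(s_1)<0$, we get $\liminf s_1\geq L$. We claim that $s_1\to L$.

Suppose instead that $s_1>L+\eta$ along a sequence, for some $\eta>0$. By \eqref{eq:W}, on $(0,s_1)$ we have $\rho'\geq\mu/r$, and $(-1/\rho)'\geq2\mu r$ wherever $\rho\neq0$. If $\rho(L/2)<0$, the second inequality gives $-1/\rho(L/2)\geq2\mu\int_{L/4}^{L/2}r\,ds$. So $\rho(L/2)$ is bounded below. By Fatou's lemma $\int_{L/2}^Lds/r\to\infty$, and hence $\rho(L)\to\infty$. Therefore
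$$2\mu\int_L^{L+\eta}r\,ds\leq\frac1{\rho(L)}\to0.$$
Since $|r'|\leq1$, it follows that $r\to0$ uniformly on $[L,L+\eta]$. But then \eqref{eq:u} gives $(r^2)''\to2$ uniformly on that interval, which is absurd. This proves the claim.

Now $J\to\cos\kappa s$ on $[0,L)$, and $J'$ is uniformly bounded. Hence $J(s_1)\to-1$.

\textbf{Case II: $\gamma\to0$.} Let $[0,L_0]$ be the interval of the solution \eqref{eq:cmc}. On compact subsets of $[0,L_0)$, the solutions converge to \eqref{eq:cmc}. By analytic dependence on $\gamma$, the pair $(y,\beta)/\sin\gamma$ converges to a solution of
$$\hat y'=-t\hat\beta/r^2,\qquad\hat\beta'=cr^2t\hat y,\qquad\hat y(0)=1,\quad\hat\beta(0)=0,$$
whose coefficients are taken from \eqref{eq:cmc}. The argument of Lemma \ref{l:arc} shows that $\hat\beta>0$ on $(0,L_0)$, and that $\hat W=\hat\beta x-r^2a\hat y$ is negative and decreasing. So $\hat y$ decreases, and $\hat\beta$ is bounded, because $\hat\beta'\leq cr^2t$.

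As $s\to L_0$, we have $r\to0$, $r'\to-1$, $x\to-1$ and $t/r\to\mu$. If $\hat y$ were bounded below, then $\hat\beta x-\hat W\to0$, so $\hat\beta$ would stay away from $0$. Then $\hat y'=-(t/r)\hat\beta/r$ would not be integrable, a contradiction. Thus $\hat y\to-\infty$, and
$$\hat J:=r'\hat y-(t/r)\hat\beta\to+\infty.$$

Fix $\bar s<L_0$ at which $\hat y<0<\hat J$, $x<0$ and $c(1-x^2)<4\mu^2$. For small $\gamma$ we have $\bar s<s_1$, and the same inequalities hold at $\bar s$ for $y$, $J$ and $x$. On $[\bar s,s_1]$ the functions $x$ and $y$ decrease. So on this interval $x<0$, $y<0$, $b>0$ and $a\leq c(1-x^2)/(4\mu)<\mu$. By \eqref{eq:J}, $J'>0$ there. Hence $J(s_1)>0$, and (2) follows.

\smallskip
\emph{Proof of} (3). Let $\mu^2>-c$ and $N_0=\varepsilon E_3+\sqrt{1-\varepsilon^2}\,E_4$. For $\varepsilon=0$ the pole solution is \eqref{eq:round}. So for small $\varepsilon$, the function $r'$ has a simple zero $s_*(\varepsilon,\mu)$ near $\pi/(2\kappa)$, which depends analytically on $(\varepsilon,\mu)$.

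Let a dot denote $\partial_\varepsilon$ at $\varepsilon=0$. By \eqref{eq:x}, $(r\dot t)'=2\mu r\dot x$ and $\dot x'=-\mu\dot t$, with $\dot x(0)=1$. This is Legendre's equation, and
$$\dot x=P_\ell(\cos\kappa s),\qquad\dot t=\frac\kappa\mu\sin(\kappa s)\,P_\ell'(\cos\kappa s),\qquad\ell(\ell+1)=\frac{2\mu^2}{\mu^2+c}.$$
Since $c<0$, the map $\mu\mapsto\ell$ is a diffeomorphism of $(\sqrt{-c},\infty)$ onto $(1,\infty)$. The value $\ell=k$ corresponds to the value $\mu_k$ of $|H|$ in the statement.

Define the analytic function $F(\varepsilon,\mu)$ to be $t(s_*)/\varepsilon$ if $k$ is even, and $x(s_*)/\varepsilon$ if $k$ is odd. Then $F(0,\mu)$ equals $\frac\kappa\mu P_\ell'(0)$ or $P_\ell(0)$, respectively. The classical formulas
$$P_\ell'(0)=\frac{-2\sqrt\pi}{\Gamma(-\frac\ell2)\,\Gamma(\frac{1+\ell}2)},\qquad P_\ell(0)=\frac{\sqrt\pi}{\Gamma(\frac{1-\ell}2)\,\Gamma(1+\frac\ell2)}$$
show that $F(0,\cdot)$ has a simple zero at $\mu_k$. The implicit function theorem gives $\mu(\varepsilon)$ with $\mu(0)=\mu_k$ and $F(\varepsilon,\mu(\varepsilon))=0$.

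If $k$ is even, the first alternative in \eqref{eq:close} holds. If $k$ is odd, then $r'=x=0$ at $s_*$, and \eqref{eq:pole1} gives $by=0$. Since $y$ is close to $1$, we get $b=0$, so the second alternative holds. Thus each small $\varepsilon>0$ gives an exotic sphere.

As $\varepsilon\to0$, the data converge smoothly to those of the round sphere, and so do the immersions, up to congruence. Hence these spheres are embedded and have $K>0$ for small $\varepsilon$.
\end{proof}

\begin{remark}
The values $\mu_k$ can be checked without the profile equations. Take a round sphere of mean curvature $\mu$ in a slice, and displace it vertically by $\varepsilon u$. The new surface has
$$\nabla^\perp H=\tfrac\varepsilon2\,d(\Delta u+2\mu^2u)\otimes\xi+O(\varepsilon^2).$$
The first-order term vanishes for a spherical harmonic $u$ of degree $k\geq1$ exactly when $k(k+1)(\mu^2+c)=2\mu^2$.

By Theorem \ref{thm:gap}, every exotic sphere with $c>0$ has points where $K<0$. By part (3), the corresponding statement is false for $c<0$.
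\end{remark}

\end{document}
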